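\documentclass{amsart}
\usepackage{amssymb,mathtools,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HHchain}{\mathsf{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\mono}{\rightarrowtail}
\newcommand*{\epi}{\twoheadrightarrow}
\newcommand*{\Unit}{\mathds 1}
\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Abcat}{\mathcal A}
\newcommand*{\Cinf}{\textup C^\infty}
\newcommand*{\Whitney}{\mathcal E^\infty}
\newcommand*{\Id}{\textup{Id}}
\newcommand*{\diff}{\textup d}
\newcommand*{\HdR}{\textup H_{\textup{dR}}}

\begin{document}

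\title{Excision in Hochschild homology by a partial rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Meyer's excision theorem for pure algebra extensions with H-unital kernel in exact symmetric monoidal categories. On the subquotients of Wodzicki's filtration, a partial rotation of tensor factors conjugates the Hochschild boundary into the bar boundary, so that excision can be read off from the definition of H-unitality. We deduce excision for nuclear Fr\'echet algebras and shorten the computation of the Hochschild and cyclic homology of Whitney functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The continuous Hochschild homology of the algebra of smooth functions on a manifold is the space of differential forms~\cite{Connes}. One expects the same answer for Whitney functions on a closed subset. Jean-Paul Brasselet and Markus Pflaum~\cite{BP} confirmed this under regularity assumptions on the subset. Ralf Meyer~\cite{Meyer} removed these assumptions by applying excision to the ideal of flat functions.

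Mariusz Wodzicki's Excision Theorem~\cite{Wodzicki} attaches a long exact sequence in Hochschild homology to a pure algebra extension \(I\mono E\epi Q\) with H-unital kernel. The extension that defines Whitney functions may fail to split continuously. To cover it, Meyer proved the theorem in any additive symmetric monoidal category with an exact structure \cite[Theorem~3.8]{Meyer}. We give a simpler proof of this result under the same hypotheses.

The standard short proof of excision is due to Jorge and Juan Guccione~\cite{GG}. Meyer follows it, as do Guillermo Corti\~nas and Christian Valqui~\cite{CV} and Benjamin Hennion~\cite{Hennion}. It passes through homology with coefficients. A first filtration shows that \(I\) and~\(E\) have the same homology with coefficients in an H-unitary module. A second filtration compares \(E\) with~\(Q\). Its subquotients are again Hochschild complexes of~\(E\), with auxiliary bimodules as coefficients, and the first comparison is applied to each of them. The two comparisons are then spliced together.

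We need neither coefficients nor these comparison theorems. We return to Wodzicki's filtration of the tensor powers of~\(E\), which counts the factors outside~\(I\). Its \(p\)th subquotient consists of the words in the letters \(I\) and~\(Q\) in which \(Q\) occurs \(p\) times. With the bar boundary~\(b'\), this is the tensor product of chain complexes
\[
T^+I\otimes Q\otimes T^+I\otimes\dotsb\otimes Q\otimes T^+I,
\]
where \(T^+I\) is the bar complex of~\(I\), including the empty word. H-unitality says precisely that factors \(T^+I\) may be deleted from tensor products, and this leaves~\(Q^{\otimes p}\). These ideas are Wodzicki's. The obstacle is that the Hochschild boundary~\(b\) also multiplies the two ends of a word, which destroys the tensor product decomposition.

Our contribution is to remove this extra term by an explicit change of coordinates. Let \(t\) be the signed cyclic rotation and let \(e\) project onto the words that end in~\(I\). For \(p\ge1\), the partial rotation~\(te\) is nilpotent in each degree, and
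\[
b\,(1-te)=(1-te)\,b'.
\]
So the subquotients for \(b\) and~\(b'\) are isomorphic, and the Hochschild case needs no further analysis. We have not seen this observation elsewhere.

Section~\ref{sec:prep} fixes the setting. The proof of excision consists of Lemma~\ref{lem:words}, Proposition~\ref{pro:rotation} and Theorem~\ref{the:excision}. Section~\ref{sec:Whitney} recovers Meyer's computation for Whitney functions along his plan, but with less analytic input.

\section{Preparations: exact complexes and purity}
\label{sec:prep}

The material in this section is standard, and our terminology is that of~\cite{Meyer}.

\subsection{Exact complexes and cofibre sequences}

Let \(\Cat\) be an additive symmetric monoidal category with tensor unit~\(\Unit\) and with an exact structure in Quillen's sense. Its distinguished extensions are called \emph{conflations}. We assume no compatibility between the conflations and~\(\otimes\).

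A chain complex~\(C\) in~\(\Cat\) is \emph{exact} if its cycle objects~\(Z_n\) exist and the sequences \(Z_n\to C_n\to Z_{n-1}\) are conflations. A \emph{quasi-isomorphism} is a chain map whose cone is exact. Chain maps \(C'\to C\to C''\) with zero composite form a \emph{cofibre sequence} if \(\cone(C'\to C)\to C''\) is a quasi-isomorphism, that is, if the total complex of \(C'\to C\to C''\) is exact. A conflation, exact complex or cofibre sequence is \emph{pure} if it remains one after tensoring with any object of~\(\Cat\).

As in~\cite{Meyer}, we use the Gabriel--Quillen embedding \cite[Theorem~A.1]{Buehler}, enlarging the universe if necessary. It realises \(\Cat\) as a full, extension-closed subcategory of an Abelian category~\(\Abcat\), in such a way that the conflations are the short exact sequences of~\(\Abcat\) with terms in~\(\Cat\). Sums of subobjects, kernels and quotients are formed in~\(\Abcat\); only objects of~\(\Cat\) are ever tensored. Call a complex in~\(\Abcat\) exact if its homology vanishes and its cycle objects lie in~\(\Cat\), up to isomorphism. For complexes in~\(\Cat\), this agrees with the definition above.

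\begin{lemma}
  \label{lem:standard}
  All complexes below are assumed bounded below.
  \begin{enumerate}
  \item A complex with an increasing filtration that is finite in each degree and has exact subquotients is exact.
  \item If \(C\) is pure exact and \(D\) is a complex in~\(\Cat\), then \(C\otimes D\) is exact.
  \item Let \(C'\to C\to C''\) be chain maps in~\(\Cat\) with zero composite, the first monic and the second epic in~\(\Abcat\). If \(\ker(C\to C'')/C'\) is exact, they form a cofibre sequence.
  \end{enumerate}
\end{lemma}

\begin{proof}
  An extension of two exact complexes has no homology, and its cycle objects are extensions of theirs by the Snake Lemma. This gives~(1) by induction. For~(2), filter \(D\) by degree; the subquotients are shifts of \(C\otimes D_n\). In~(3), let \(K\) be the kernel. The total complex contains those of \(C'\to C'\to0\) and \(C'\to K\to0\). The three subquotients are shifts of \(\cone(\Id_{C'})\), \(K/C'\) and \(\cone(\Id_{C''})\), so (1) applies.
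\end{proof}

\subsection{The bar and Hochschild complexes}

Let \(A\) be an algebra in~\(\Cat\), not necessarily unital. Let \(TA\) be the graded object with \(A^{\otimes n}\) in degree \(n\ge1\); we call this degree the \emph{length}. On~\(A^{\otimes n}\), let \(m_j\) multiply the factors \(j\) and \(j+1\), and let \(t\) move the last factor to the front, with the sign \((-1)^{n-1}\). The boundary maps
\[
b'\defeq\sum_{j=1}^{n-1}(-1)^{j-1}m_j,\qquad b\defeq b'+m_1t
\]
are understood to vanish for \(n=1\). They satisfy the classical identity
\begin{equation}
  \label{eq:cyclic}
  b(1-t)=(1-t)b',
\end{equation}
see \cite[Lemma~2.1.1]{Loday}. It holds in~\(\Cat\) because it follows from the relations \(tm_j=-m_{j+1}t\) for \(j\le n-2\) and \(tm_{n-1}=(-1)^nm_1t^2\).

The algebra~\(A\) is \emph{H-unital} if \((TA,b')\) is pure exact. We write \(T^+A\) for the direct sum of the complexes \(\Unit\), in degree~\(0\), and \((TA,b')\).

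The \emph{Hochschild complex} \(\HHchain_*(A)\) is \(A\) in degree~\(0\) and \((A\oplus\Unit)\otimes A^{\otimes n}=A^{\otimes n+1}\oplus A^{\otimes n}\) in degree \(n\ge1\), with the boundary map
\begin{equation}
  \label{eq:matrix}
  \begin{pmatrix}b&1-t\\0&-b'\end{pmatrix}.
\end{equation}
Applying \(\Hom(\Unit,-)\) or \(\Hom(-,\Unit)\) and taking (co)homology gives \(\HH_*(A)\) and \(\HH^*(A)\).

\subsection{Nuclear Fr\'echet spaces}

This subsection is only needed for the applications. We give Fr\'echet spaces the completed projective tensor product and take all short exact sequences as conflations. A complex is then exact if and only if its underlying complex of vector spaces is, by the Open Mapping Theorem. The unit~\(\mathbb C\) is projective, and it is injective by the Hahn--Banach Theorem. We prove the following classical fact by lifting nuclear maps, as in \cite[Section~2.5]{Meyer}.

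\begin{lemma}
  \label{lem:nuclear}
  An extension \(I\mono E\overset{\pi}\epi Q\) of Fr\'echet spaces is pure if \(Q\) is nuclear. Exact complexes of nuclear Fr\'echet spaces are pure exact.
\end{lemma}

\begin{proof}
  A continuous seminorm~\(\nu\) on~\(E\) induces seminorms on \(I\) and~\(Q\), and the Hausdorff completions form an extension of Banach spaces \(I_\nu\mono E_\nu\epi Q_\nu\). By nuclearity, the map \(Q\to Q_\nu\) has the form \(q\mapsto\sum\lambda_jf_j(q)y_j\) with \(\sum|\lambda_j|<\infty\), equicontinuous functionals~\(f_j\), and a bounded sequence~\((y_j)\). Lifting \((y_j)\) to a bounded sequence in~\(E_\nu\) lifts this map to a continuous map \(s\colon Q\to E_\nu\). The canonical map \(E\to E_\nu\) minus \(s\pi\) is then a continuous map \(E\to I_\nu\) extending \(I\to I_\nu\).

  Hence, for any continuous seminorm~\(\mu\) on a Fr\'echet space~\(V\), the projective seminorm \(\nu|_I\otimes\mu\) extends continuously to the uncompleted projective tensor product of \(E\) and~\(V\). So the first map in the sequence of uncompleted tensor products with~\(V\) is a topological embedding. This sequence is algebraically exact, and its second map is open because \(\pi\) is. Completion preserves such extensions of metrisable spaces, which proves the first assertion. The second follows because the cycle spaces are nuclear.
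\end{proof}

\section{Excision by a partial rotation}
\label{sec:excision}

Fix a pure conflation of algebras \(I\mono E\epi Q\) in~\(\Cat\) and an object~\(V\) of~\(\Cat\). All operators act as the identity on~\(V\).

For \(S\subseteq\{1,\dotsc,n\}\), let \(E_S\defeq X_1\otimes\dotsb\otimes X_n\otimes V\), where \(X_j=E\) for \(j\in S\) and \(X_j=I\) otherwise. Define \(Q_S\) in the same way with \(Q\) in place of~\(E\), and think of it as a \emph{word} of length~\(n\) in the letters \(I\) and~\(Q\). By purity, \(E_S\) is a subobject of \(E^{\otimes n}\otimes V\). Define graded objects \(F_p\) and~\(G_p\) by putting, in each length,
\[
F_p\defeq\sum_{|S|\le p}E_S,\qquad G_p\defeq\bigoplus_{|S|=p}Q_S.
\]
The \(F_p\) form Wodzicki's filtration of \(TE\otimes V\). It begins with \(F_0=TI\otimes V\).

\begin{lemma}
  \label{lem:words}
  The operators \(t\) and~\(m_j\) preserve this filtration, and \(F_p/F_{p-1}\cong G_p\) for \(p\ge1\). On a word in~\(G_p\), the operator~\(t\) is the signed rotation, and \(m_j\) multiplies the letters \(j\) and \(j+1\) if both are~\(I\) and vanishes otherwise.
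\end{lemma}

\begin{proof}
  Pass from \(E_S\) to~\(Q_S\) one factor at a time. By purity, the step at position~\(j\) is an epimorphism whose kernel is the image of \(E_{S\setminus\{j\}}\). Hence
  \begin{equation}
    \label{eq:word}
    Q_S=E_S\Bigm/\sum_{j\in S}E_{S\setminus\{j\}},
  \end{equation}
  and we get an epimorphism \(G_p\to F_p/F_{p-1}\). For \(|S|=p\), apply \(E\to Q\) to the factors of \(E^{\otimes n}\otimes V\) with positions in~\(S\). This kills \(E_{S'}\) unless \(S'\supseteq S\). So it induces a map on \(F_p/F_{p-1}\) that is monic on~\(Q_S\), by purity, and zero on the other summands of~\(G_p\). Thus our epimorphism is monic as well.

  The assertions about~\(t\) are clear. Since \(I\) is an ideal, \(m_j\) maps \(E_S\) into some~\(E_{S'}\), where \(|S'|=|S|\) if both multiplied factors are~\(I\), and \(|S'|=|S|-1\) otherwise.
\end{proof}

\begin{proposition}
  \label{pro:rotation}
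  Place \(Q\) in degree~\(1\). For \(p\ge1\), there are isomorphisms of chain complexes
  \[
  (G_p,b)\cong(G_p,b')\cong T^+I\otimes(Q\otimes T^+I)^{\otimes p}\otimes V.
  \]
\end{proposition}

\begin{proof}
  The letters~\(Q\) cut a word into \(p+1\) possibly empty blocks of letters~\(I\). By Lemma~\ref{lem:words}, \(b'\) is the sum of the bar boundaries of these blocks, where a block preceded by \(k\) letters carries the sign \((-1)^k\). This gives the second isomorphism.

  Let \(e\) be the projection of~\(G_p\) onto the words ending in~\(I\). Lemma~\ref{lem:words} gives \(b'e=eb'\) and \(m_1t(1-e)=0\), that is, \(b(1-e)=b'(1-e)\). Together with~\eqref{eq:cyclic}, this yields
  \[
  b(1-te)=b(1-t)e+b(1-e)=(1-t)b'e+b'(1-e)=(1-te)b'.
  \]
  Since \(p\ge1\), fewer than \(n\) rotations bring a letter~\(Q\) to the end of any word of length~\(n\). Thus \((te)^n=0\) in length~\(n\), and \(1-te\) is invertible.
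\end{proof}

\begin{theorem}
  \label{the:excision}
  For a pure conflation of algebras \(I\mono E\epi Q\) with H-unital~\(I\), the sequence
  \[
  \HHchain_*(I)\to\HHchain_*(E)\to\HHchain_*(Q)
  \]
  is a pure cofibre sequence. It induces a natural long exact sequence
  \[
  \dotsb\to\HH_n(I)\to\HH_n(E)\to\HH_n(Q)\to\HH_{n-1}(I)\to\dotsb
  \]
  when \(\Unit\) is projective, and a natural long exact sequence
  \[
  \dotsb\to\HH^n(Q)\to\HH^n(E)\to\HH^n(I)\to\HH^{n+1}(Q)\to\dotsb
  \]
  when \(\Unit\) is injective.
\end{theorem}

\begin{proof}
  Let
  \[
  N\defeq\ker(TE\otimes V\to TQ\otimes V)\bigm/(TI\otimes V).
  \]
  In length~\(n\), this is \(F_{n-1}/F_0\) by~\eqref{eq:word}. So \(N\) inherits a filtration, finite in each length, whose subquotient for \(p\ge1\) is the part of~\(G_p\) of length greater than~\(p\).

  Expand \(T^+I=\Unit\oplus TI\) in Proposition~\ref{pro:rotation}. One summand is \(Q^{\otimes p}\otimes V\), the part of length~\(p\). Every other summand has \((TI,b')\) as a tensor factor, and is exact by H-unitality and Lemma~\ref{lem:standard}(2). Hence both \((N,b)\) and \((N,b')\) are exact.

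  In the sequence
  \[
  \HHchain_*(I)\otimes V\to\HHchain_*(E)\otimes V\to\HHchain_*(Q)\otimes V,
  \]
  the first map is monic and the second epic by purity. By~\eqref{eq:matrix}, the kernel modulo the image is an extension of \((N,-b')\) by a shift of \((N,b)\), so it is exact. By Lemma~\ref{lem:standard}(3), we have a cofibre sequence for every~\(V\).

  If \(\Unit\) is projective or injective, then \(\Hom(\Unit,-)\) or \(\Hom(-,\Unit)\), respectively, preserves exact complexes. The long exact sequences are then those of a mapping cone.
\end{proof}

The cyclic complex \(\bigl(\bigoplus_{j\ge0}\HHchain_{*-2j}(A),b+B\bigr)\) has a natural filtration by shifts of \(\HHchain_*(A)\), which is finite and split in each degree. By Lemma~\ref{lem:standard}(1), the theorem therefore holds for cyclic (co)homology as well.

\begin{corollary}
  \label{cor:Frechet}
  Let \(I\mono E\epi Q\) be an extension of Fr\'echet algebras with \(Q\) nuclear and \(I\) H-unital. Then it induces long exact sequences in continuous Hochschild, cyclic and periodic cyclic homology and cohomology. Moreover, the inclusion of \((TI,b)\) into \(L\defeq(I\otimes E^{\otimes n-1},b)_{n\ge1}\) is a quasi-isomorphism.
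\end{corollary}

If \(I\) is nuclear, then Lemma~\ref{lem:nuclear} shows that H-unitality just means that \((TI,b')\) has no homology.

\begin{proof}
  The extension is pure by Lemma~\ref{lem:nuclear}, which settles the Hochschild and cyclic theories. Periodic chains are a countable inverse limit of cyclic chains along surjections, and periodic cochains are a direct limit of cyclic cochains. Both kinds of limit preserve exact complexes of vector spaces.

  For the last assertion, take \(V=\mathbb C\) and filter \(L\) by the sums of those \(E_S\) with \(|S|\le p\) and \(1\notin S\). This filtration begins with~\(TI\). The proof of Lemma~\ref{lem:words} identifies its \(p\)th subquotient with the sum of the words in~\(G_p\) that begin with~\(I\). As \(b\) does not change the first letter of a word, this is a direct summand of the part of \((G_p,b)\) of length greater than~\(p\). Hence it is exact for \(p\ge1\), and so is \(L/TI\).
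\end{proof}

\section{Application to Whitney functions}
\label{sec:Whitney}

Let \(Y\) be a closed subset of a smooth manifold~\(X\). Let \(\Omega^n\) be the nuclear Fr\'echet space of smooth \(n\)-forms on~\(X\), and let \(J^n\) be the closed subspace of forms that vanish to infinite order on~\(Y\). Put
\[
I\defeq J^0,\qquad E\defeq\Cinf(X),\qquad Q\defeq E/I=\Whitney(Y).
\]
The quotients \(W^n\defeq\Omega^n/J^n\) are the spaces of Whitney forms. We write \(\HdR^*(Y)\) for the cohomology of \((W^*,\diff)\).

Meyer deduces the H-unitality of~\(I\) from an \(E\)-linear section for its multiplication, which he constructs from the theory of regularly situated sets. Whitney's partition of unity gives such a section directly, and for forms as well.

\begin{lemma}
  \label{lem:section}
  There are \(\varphi_j,\psi_j\in I\) such that, for every~\(n\), the series
  \[
  \sigma(\omega)\defeq\sum_j\psi_j\otimes\varphi_j\omega
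  \]
  defines a continuous linear section \(\sigma\colon J^n\to I\otimes J^n\) for the multiplication map.
\end{lemma}

\begin{proof}
  If \(Y\) is empty, take \(\sigma(\omega)=1\otimes\omega\). Otherwise, embed \(X\) as a closed submanifold of some~\(\mathbb R^r\). By \cite[Chapter~VI, \S1]{Stein}, \(\mathbb R^r\setminus Y\) is a union of closed cubes~\(D_j\) with disjoint interiors whose diameters~\(\delta_j\) satisfy \(\delta_j\le\dist(D_j,Y)\le4\delta_j\). Moreover, it has a smooth partition of unity~\((\varphi_j)\) with \(\varphi_j\) supported in the concentric cube \(\frac54D_j\) and \(|\partial^\alpha\varphi_j|\le C_\alpha\delta_j^{-|\alpha|}\). Translating and rescaling one bump function gives functions~\(\psi_j\) with bounds of the same form, equal to~\(1\) on \(\frac54D_j\) and supported in~\(2D_j\). On~\(2D_j\), the distance to~\(Y\) lies between \(\delta_j/2\) and \(6\delta_j\). So the restrictions of \(\varphi_j\) and~\(\psi_j\) to~\(X\) lie in~\(I\), and \(\sum\psi_j\varphi_j\omega=\omega\) pointwise for \(\omega\in J^n\).

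  Let \(\|\cdot\|\) denote \(\textup C^m\)-seminorms over a compact set \(Z\subseteq X\). By Taylor's formula, applied in finitely many charts, the derivatives of \(\omega\in J^n\) of order at most~\(m\) at \(x\in Z\) are bounded by \(\nu(\omega)\dist(x,Y)^{2m+r}\) for a continuous seminorm~\(\nu\). Only the indices~\(j\) with \(2D_j\cap Z\neq\emptyset\) matter, and the corresponding cubes lie in a bounded set. Summing over these indices gives
  \[
  \sum\|\psi_j\|\,\|\varphi_j\omega\|
  \le C\nu(\omega)\sum\delta_j^{-m}\delta_j^{-m}\delta_j^{2m+r}
  =C\nu(\omega)\sum\delta_j^r.
  \]
  The last sum is finite because it is a constant multiple of the total volume of these cubes. Thus the series converges absolutely in \(I\otimes J^n\), and \(\sigma\) is continuous.
\end{proof}

We use Connes' theorem in the following form: the map
\[
\kappa(f_0\otimes\dotsb\otimes f_n)\defeq\frac1{n!}f_0\,\diff f_1\wedge\dotsb\wedge\diff f_n
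\]
induces an isomorphism from the homology of \((TE,b)\) onto~\(\Omega^*\). See \cite{Connes} for compact manifolds and \cite{Pflaum,Teleman} for the general case. From now on, complexes with boundary~\(b\) have length \(n+1\) in degree~\(n\).

\begin{theorem}
  \label{the:Whitney}
  For every closed subset \(Y\subseteq X\),
  \begin{align*}
    \HH_n\bigl(\Whitney(Y)\bigr)&\cong W^n,\\
    \HC_n\bigl(\Whitney(Y)\bigr)&\cong W^n/\diff W^{n-1}\oplus\bigoplus_{j\ge1}\HdR^{n-2j}(Y),\\
    \HP_n\bigl(\Whitney(Y)\bigr)&\cong\bigoplus_{j\in\mathbb Z}\HdR^{n-2j}(Y).
  \end{align*}
\end{theorem}

\begin{proof}
  The section \(\sigma\colon I\to I\otimes I\) is right \(E\)-linear. Hence \(h\defeq\sigma\otimes\Id\) satisfies \(b'h+hb'=\Id\) on~\(TI\), and \(I\) is H-unital. So Corollary~\ref{cor:Frechet} applies.

  Let \(E\) act on the first factor of~\(TE\). Then \(\kappa\) is \(E\)-linear, and so is~\(b\) because \(E\) is commutative. Give \(J^*\) and~\(\Omega^*\) the zero boundary. The formula \(c\mapsto\sum\psi_j\otimes\varphi_jc\) then defines chain maps \(L\to I\otimes TE\) and \(J^*\to I\otimes\Omega^*\) that are compatible with~\(\kappa\); they are continuous by Lemma~\ref{lem:section}. Multiplication provides left inverses, also compatible with~\(\kappa\). Thus \(\kappa\colon L\to J^*\) is a retract of
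  \[
  \Id_I\otimes\kappa\colon I\otimes TE\to I\otimes\Omega^*.
  \]
  The latter map is a quasi-isomorphism by Connes' theorem and Lemma~\ref{lem:nuclear}, applied to the cone of~\(\kappa\). Therefore \(\kappa\colon L\to J^*\) is a quasi-isomorphism, and so is its restriction to \((TI,b)\) by Corollary~\ref{cor:Frechet}.

  Extend \(\kappa\) to \(\HHchain_*(E)\) by the same formula, reading the adjoined unit as the function~\(1\). Since \((TI,b')\) and \((TE,b')\) are contractible, we obtain quasi-isomorphisms \(\HHchain_*(I)\to J^*\) and \(\HHchain_*(E)\to\Omega^*\). Tensors with a factor in~\(I\) are mapped into~\(J^*\), so \(\kappa\) descends to \(\HHchain_*(Q)\to W^*\) by~\eqref{eq:word}. Excision and the Five Lemma show that this map is a quasi-isomorphism as well.

  Finally, Connes' operator~\(B\) on \(n\)-chains is a sum of \(n+1\) terms with the same image under~\(\kappa\), which gives \(\kappa B=\diff\kappa\). A map of mixed complexes that is invertible on Hochschild homology is invertible on cyclic and periodic cyclic homology \cite[Sections 2.5 and~5.1]{Loday}. For the mixed complex \((W^*,0,\diff)\), these are the groups in the statement.
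\end{proof}

\section{Conclusion}

We proved excision in the generality of \cite[Theorem~3.8]{Meyer} by computing the subquotients of one filtration. The computation in Proposition~\ref{pro:rotation} is an isomorphism of complexes and holds for every pure algebra conflation. H-unitality enters once, in its defining form, to discard the summands that contain the bar complex of the ideal. The versions with coefficients, which are intermediate steps in \cite{GG,Meyer}, are bypassed rather than reproved.

For Whitney functions, the retract argument needs only the homology of the Hochschild complex of \(\Cinf(X)\). It replaces the \(\Cinf(X)\)-linear chain homotopy equivalence that \cite{Meyer} extracts from Connes' resolution.

\end{document}
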